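\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}

\title{On universality and rigidity of symmetry breaking in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubetzky and Zhao (2012) asked whether $\cG(n,p)$, conditioned on an atypically large density of a fixed graph $H$, always resembles a stochastic block model with at most two blocks.

We show that no number of blocks suffices, even for trees, and that symmetry breaking is universal in the following sense. For every $p$ and every probability density $g$ on $[0,1]$ there is an upper tail event for a tree under which the missing edges follow the profile $g(x)g(y)$, up to an arbitrarily small relative error. For forests, the number of blocks is unbounded at every point of the parameter space.

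If instead $H$ and the target density are fixed, the picture is rigid. For every $H$ and all sufficiently small constant $p$ there are at most three blocks. Three are sometimes needed, and the rate function is given by an explicit formula up to an error $p^c$. The question for regular graphs over the whole parameter range is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question from the last section of Lubetzky and Zhao~\cite{LZ}.
\begin{quote}
Fix a graph $H$ and $0<p<r<1$, and condition $\cG(n,p)$ to have at least the $H$-density of a typical $\cG(n,r)$. When the outcome does not resemble $\cG(n,r)$, does it resemble a stochastic block model with two blocks?
\end{quote}
By the large deviation principle of Chatterjee and Varadhan~\cite{CV}, this is a question about the solutions of
\begin{equation}\label{eq:var}
\phi_H(p,r)=\min\big\{h_p(W):\ t(H,W)\ge r^{e(H)}\big\}.
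\end{equation}
Here $W$ ranges over graphons, $t(H,W)$ is the homomorphism density, and $h_p(W)$ is the integral of $h_p(W(x,y))$, where
\[
h_p(w)=w\log\frac wp+(1-w)\log\frac{1-w}{1-p}.
\]
We call these solutions \emph{minimizers}. A graphon is \emph{$k$-step} if $[0,1]$ has a partition into $k$ measurable sets on whose products it is a.e.\ constant. The question is whether every minimizer is $2$-step.

For regular $H$, the region where the minimizer is constant was determined in~\cite{LZ}. Lim, Im, Kim, Nam and Yang~\cite{LIKNY} recently proved that minimizers are $2$-step just outside that region, away from one exceptional point and along a curve into it. Numerical evidence for short cycles appears in~\cite{KBLY}. Kenyon, Radin, Ren and Sadun~\cite{KRRS} proved that entropy maximizers under edge and star constraints are step functions.

We study the question for general $H$. The answer depends on whether $H$ is chosen after $p$ or before it. We do not resolve it for regular graphs, or even for triangles, at all $(p,r)$.

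\subsection{Trees and forests}
Suppose first that $p$ is given. For integrable kernels let $\delta_1(F,G)=\inf_\sigma\|F-G^\sigma\|_1$, where $\sigma$ ranges over measure-preserving bijections of $[0,1]$. Write $(g\otimes g)(x,y)=g(x)g(y)$.

\begin{theorem}\label{thm:univ}
Fix $0<p<1$, $\eta>0$ and a probability density $g$ on $[0,1]$. There are a tree $T$ and $r\in(p,1)$ such that every minimizer $W$ for $(T,p,r)$ satisfies
\[
\delta_1\Big(\frac{1-W}{\|1-W\|_1},\ g\otimes g\Big)<\eta .
\]
\end{theorem}

Thus conditioning on a single subgraph count can arrange the missing edges according to any prescribed degree profile. One may ask for any number of blocks of any sizes, or for a continuous profile. For instance, $g(x)=2x$ is at $L^1$ distance at least $1/(2k)$ from every $k$-valued function. Taking $\eta=1/(2k)$ therefore gives a tree for which no minimizer is $k$-step.

In Theorem~\ref{thm:univ} the density $r$ is close to $1$. Large numbers of steps are not confined to that range.

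\begin{theorem}\label{thm:every}
For every $0<p<r<1$ and every $k$ there is a disjoint union of stars $H$ such that no minimizer for $(H,p,r)$ is $k$-step.
\end{theorem}

The proof of Theorem~\ref{thm:univ} rests on an identity that expresses $h_p(W)$, up to terms that we can control, as a positive linear combination of star densities. For a union of stars, $\log t(H,W)$ is a strictly concave function of the same densities. We choose the multiplicities of the stars so that the two functions are tangent at the desired graphon.

\subsection{Small edge density}
Now fix $H$. When $p\to0$ and $r/p$ is bounded, upper tails are governed by cliques and hubs~\cite{BGLZ,CD,HMS}. For triangles and fixed $r$, minimizers approach a clique as $p\to0$~\cite{CV}. These results describe a limit, and do not bound the number of steps at any fixed $p$.

Partition $[0,1]$ into sets $A,K,I$ of measures $a,b,1-a-b$. The \emph{clique--hub graphon} $U_{a,b}$ equals $1$ if one of its arguments lies in $A$ or both lie in $K$, and equals $0$ otherwise. Its edge density is $2a-a^2+b^2$. If $i(S)$ is the number of isolated vertices of $H-S$, then
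\[
t(H,U_{a,b})=\sum_{S\subseteq V(H)}a^{|S|}(1-a)^{i(S)}\,b^{\,v(H)-|S|-i(S)}.
\]
Set
\begin{equation}\label{eq:rhoH}
\rho_H(r)=\min\big\{2a-a^2+b^2:\ a,b\ge0,\ a+b\le1,\ t(H,U_{a,b})\ge r^{e(H)}\big\}.
\end{equation}

\begin{theorem}\label{thm:three}
Let $H$ have maximum degree at least $2$ and let $\Lambda\subset(0,1)$ be compact. There are $p_0,c>0$ such that the following hold for all $p\le p_0$ and $r\in\Lambda$.
\begin{enumerate}
\item[(i)] Every minimizer is $3$-step. It is within $p^c$, in the $L^\infty$ norm, of a clique--hub graphon $U_{a,b}$ on the same partition.
\item[(ii)] $\rho_H(r)\log(1/p)-p^c\le\phi_H(p,r)\le\rho_H(r)\log(1/p)$.
\end{enumerate}
As $p\to0$ with $r$ fixed, the pairs $(a,b)$ in \textup{(i)} accumulate only at optimal pairs for~\eqref{eq:rhoH}.
\end{theorem}

The number three is best possible. Day and Sarkar~\cite[Theorem~1]{DS} found graphs $H$, the smallest connected and on six vertices, for which at all small edge densities some $U_{a,b}$ has larger $H$-density than both the pure clique ($a=0$) and the pure hub ($b=0$). For such $H$, small $r$ and then small $p$, all three parts are present in every minimizer.

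The limit $p\to0$ of~\eqref{eq:var} is the problem of maximizing the $H$-density at a given edge density, which goes back to~\cite{AK,Alon}. It has been solved for stars and for paths~\cite{Nagy,RW,YZ}. Blekherman and Patel~\cite{BP} showed that threshold graphs are asymptotically optimal. Day and Sarkar conjectured that clique--hub graphons are optimal, and Zeng~\cite{Zeng} treats the limit of vanishing density. We need their statement in a strict form, and prove it in Proposition~\ref{prop:limit} and Lemma~\ref{lem:rows}.

\subsection{Organization}
In \S\ref{sec:first} we recall the variational problem and derive its first order conditions. Theorems~\ref{thm:univ} and~\ref{thm:every} are proved in \S\ref{sec:univ}, and Theorem~\ref{thm:three} in \S\ref{sec:three}. Open problems are listed in \S\ref{sec:open}. An inequality for independent sets is proved in the appendix.

\section{The variational problem}\label{sec:first}

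We use the standard theory of graphons~\cite{Lov}. The space of graphons is compact in the cut distance, each $t(H,\cdot)$ is continuous on it, and $h_p$ is lower semicontinuous~\cite{CV}. The next theorem turns our results into statements about random graphs.

\begin{theorem}[\cite{CV}; see {\cite[Theorem~2.7]{LZ}}]
Let $0<p<r<1$ and $G_n\sim\cG(n,p)$. The minimum in~\eqref{eq:var} is attained, and
\[
\log\mathbb P\big(t(H,G_n)\ge r^{e(H)}\big)=-\big(\phi_H(p,r)+o(1)\big)\tbinom n2 .
\]
For every $\e>0$, conditionally on this event, $G_n$ is within cut distance $\e$ of a minimizer with probability $1-e^{-\Omega(n^2)}$.
\end{theorem}

From now on $H$ has no isolated vertices; deleting them does not change~\eqref{eq:var}. Put
\[
L=\log\frac{1-p}{p},\qquad \varsigma(z)=\frac1{1+e^{-z}},
\]
so that $h_p'(w)=\varsigma^{-1}(w)+L$. The function $W_x=W(x,\cdot)$ is the \emph{row} of $x$, and its integral is the \emph{degree} of $x$. For measurable $f,g\colon[0,1]\to[0,1]$ define
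\begin{align*}
P_W(f)&=\sum_{u\in V(H)}\int\prod_{w\in N(u)}f(x_w)\prod_{ij\in E(H-u)}W(x_i,x_j)\,dx,\\
\partial_W(f,g)&=\frac12\sum_{(u,w):\,uw\in E(H)}\int\prod_{i\in N(u)\setminus w}f(x_i)\prod_{j\in N(w)\setminus u}g(x_j)\prod_{ij\in E(H-u-w)}W(x_i,x_j)\,dx .
\end{align*}
Both are nondecreasing, and Lipschitz in $L^1$, in all their arguments. The function $\partial_W$ is symmetric and at most $e(H)$. The derivative of $P_W$ at $f$ in a direction $\xi$ is $2\int\partial_W(f,W_y)\xi(y)\,dy$.

The following lemma is proved by replacing vertices, as in Zykov symmetrization. Radin and Sadun~\cite{RS} use the same principle for entropy maximizers.

\begin{lemma}\label{lem:first}
Let $W$ be a minimizer. Then $W\ge p$ and $t(H,W)=r^{e(H)}$. There is $\lambda>0$ such that almost every row of $W$ maximizes
\[
\Psi_W(f)=\lambda P_W(f)-2\int h_p(f(y))\,dy ,
\]
and almost everywhere
\begin{equation}\label{eq:EL}
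W(x,y)=\varsigma\big(\lambda\,\partial_W(W_x,W_y)-L\big).
\end{equation}
If $H$ has a vertex of degree at least $2$, any two maximizers of $\Psi_W$ are comparable pointwise.
\end{lemma}

\begin{proof}
Passing to $\max(W,p)$ shows that $W\ge p$. Moving $W$ towards $p$ shows that the constraint is tight. Hence $W\not\equiv1$, and for some $\gamma>0$ the set $E=\{W\le1-\gamma\}$ has positive measure. Adding $s\one_E$ to $W$ changes $t(H,W)$ by $\alpha s+O(s^2)$, where $\alpha>0$. It changes $h_p(W)$ by $\lambda\alpha s+O(s^2)$, and this defines $\lambda\ge0$.

Suppose that for some $f$ and $\gamma'>0$ we have $\Psi_W(f)\ge\Psi_W(W_x)+\gamma'$ on a set of $x$ of positive measure. Take a subset $S$ of small measure $\e$. Replace the rows and columns indexed by $S$ with $f$, putting $0$ on $S\times S$. Up to $O(\e^2)$, this changes $t(H,W)$ by $\int_S(P_W(f)-P_W(W_x))\,dx$ and changes $h_p(W)$ by $2\int_S\int(h_p(f)-h_p(W_x))$. Restore the constraint by adding $s\one_E$ outside these rows and columns, with $s=O(\e)$. The total change in $h_p$ is
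\[
-\int_S\big(\Psi_W(f)-\Psi_W(W_x)\big)\,dx+O(\e^2)<0,
\]
a contradiction. Letting $f$ range over a countable dense set shows that almost every row is a maximizer.

Since $h_p'$ is infinite at $0$ and $1$, every maximizer $f$ satisfies $h_p'(f(y))=\lambda\partial_W(f,W_y)$ for almost every $y$. This gives~\eqref{eq:EL} and $f\ge p$. Also $\lambda>0$, because $W\not\equiv p$.

For positive numbers, $\prod\max(a_i,b_i)+\prod\min(a_i,b_i)\ge\prod a_i+\prod b_i$, and the inequality is strict if the differences $a_i-b_i$ take both signs. Two incomparable maximizers $f,g$ would therefore satisfy $\Psi_W(f\vee g)+\Psi_W(f\wedge g)>\Psi_W(f)+\Psi_W(g)$, which is impossible.
\end{proof}

In the last case of the lemma a row is determined by its degree. By~\eqref{eq:EL}, $W(x,y)$ is then a nondecreasing function of the degrees of $x$ and $y$. After rearranging the degree function we may assume that $W$ is nonincreasing in each variable.

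\section{Universality for trees}\label{sec:univ}

\subsection{Entropy as a sum of star densities}
For a graphon $W\not\equiv1$ write
\[
V=1-W,\qquad D(x)=\int V(x,y)\,dy,\qquad m=\int D,\qquad Z_k=t(K_{1,k},W)=\int(1-D)^k .
\]
Let $a_k=\frac{2}{k(k-1)}$ and
\[
\cK=\iint V(x,y)\log\frac{m\,V(x,y)}{D(x)D(y)},\qquad \cR=\iint\big((1-V)\log(1-V)+V\big).
\]
Then $\cK/m$ is the relative entropy of $V/m$ with respect to the product of its marginals, so $\cK\ge0$. Also $0\le\cR\le\iint V^2$.

\begin{lemma}\label{lem:identity}
$h_p(W)=\log(1/p)-2+(1-L)m-m\log m+\sum_{k\ge2}a_kZ_k+\cK+\cR$.
\end{lemma}

\begin{proof}
By definition, $h_p(W)=\log(1/p)-(1+L)m+\iint V\log V+\cR$, and $\iint V\log V=\cK+2\int D\log D-m\log m$. Now use the expansion $2D\log D=2D-2+\sum_{k\ge2}a_k(1-D)^k$, valid on $[0,1]$.
\end{proof}

\subsection{The tree}
In proving Theorem~\ref{thm:univ} we may assume that $g$ is bounded. Let $\e\to0$; implicit constants depend only on $p$ and $g$. The target is
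\[
W^*=1-\e\,g\otimes g ,
\]
and we write $Z_k^*=t(K_{1,k},W^*)$. By Jensen's inequality, $Z_k^*\ge(1-\e)^k$. Set
\[
\ell=\log(1/\e),\qquad j=\lceil\ell^2\rceil,\qquad k_0=\lfloor 1/(\e\ell)\rfloor,\qquad k_1=\lfloor\ell/\e\rfloor,
\]
and
\[
\kappa=L-\ell+2\sum_{i=1}^{k_0-1}\frac1i=\ell-O(\log\ell).
\]
Let $\Sigma=\{k:k_0<k\le k_1\}$. Define weights
\[
n_j=\kappa/j,\qquad n_k=a_kZ_k^*\quad(k\in\Sigma),
\]
whose sum is $O(1/\ell)$.

Let $F$ be the disjoint union of $\lceil N n_k\rceil$ copies of $K_{1,k}$ for each $k\in\{j\}\cup\Sigma$, where $N$ is sufficiently large in terms of $\e$. Add edges to $F$ in any way that produces a tree $T$. Define $r$ by $r^{e(T)}=t(T,W^*)$. Then $1-O(\e)\le r<1$.

Let $W$ be a minimizer for $(T,p,r)$. As $W^*$ is feasible,
\begin{equation}\label{eq:cheap}
h_p(W)\le h_p(W^*).
\end{equation}
The number of added edges is less than the number $N'$ of stars, and $W^*\ge1-O(\e)$. Hence
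\[
t(F,W)\ge t(T,W)\ge t(T,W^*)\ge t(F,W^*)\,e^{-O(\e)N'}.
\]
Take logarithms and divide by $N$. Since $\log Z_k\le0$, removing the ceilings only increases the left side, and it changes the right side by an amount that vanishes as $N\to\infty$. We obtain
\begin{equation}\label{eq:constraint}
n_j\log\frac{Z_j}{Z_j^*}+\sum_{k\in\Sigma}n_k\log\frac{Z_k}{Z_k^*}\ge-O(\e/\ell).
\end{equation}

\subsection{Stability}
The small stars serve to fix $m$, and the large ones fix the law of $D$. Put
\[
B_k(D)=(1-D)^k-1+kD,\qquad X=n_j\int B_j(D),
\]
\[
\psi(u)=u-1-\log u,\qquad \theta(m)=m\log\frac m\e-m+\e .
\]
All four are nonnegative, and $B_k(D)\le\binom k2D^2$. From $\log Z_j\le Z_j-1=-jm+\int B_j(D)$ and $Z_j^*\ge(1-\e)^j$ we get
\begin{equation}\label{eq:small}
n_j\log\frac{Z_j}{Z_j^*}\le-\kappa(m-\e)+X+o(\e).
\end{equation}

\begin{lemma}\label{lem:stab}
$\displaystyle \cK+\frac X2+\sum_{k\in\Sigma}n_k\,\psi(Z_k/Z_k^*)\le\theta(m)+o(\e)$.
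\end{lemma}

\begin{proof}
In Lemma~\ref{lem:identity} substitute $Z_k=1-km+\int B_k(D)$ for $k\le k_0$, and $-m\log m=-\theta(m)+(\ell-1)m+\e$. The coefficient of $m$ becomes $-\kappa$, so
\[
h_p(W)=C_\e-\kappa m-\theta(m)+\sum_{k=2}^{k_0}a_k\int B_k(D)+\sum_{k>k_0}a_kZ_k+\cK+\cR,
\]
where $C_\e$ does not depend on $W$.

For $W^*$ we have $m=\e$, $\cK=0$ and $\cR=O(\e^2)$, and the first sum is $O(k_0\e^2)=o(\e)$. Also $\sum_{k>k_1}a_k=2/k_1=o(\e)$. So~\eqref{eq:cheap} gives
\begin{equation}\label{eq:diff}
\cK-\kappa(m-\e)+\sum_{k=2}^{k_0}a_k\int B_k(D)+\sum_{k\in\Sigma}n_k\Big(\frac{Z_k}{Z_k^*}-1\Big)\le\theta(m)+o(\e).
\end{equation}

The ratio $B_k(D)/k=D\big(1-\frac1k\sum_{i=0}^{k-1}(1-D)^i\big)$ is nondecreasing in $k$. Hence, for small $\e$,
\[
\sum_{k=2}^{k_0}a_k\int B_k(D)\ge\sum_{k=j}^{k_0}\frac{2}{k-1}\int\frac{B_j(D)}{j}=\big(2\ell-O(\log\ell)\big)\frac X\kappa\ge\frac32X .
\]
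Insert this in~\eqref{eq:diff}, and bound $-\kappa(m-\e)+X$ from below using~\eqref{eq:small}. Subtracting~\eqref{eq:constraint} gives the claim.
\end{proof}

\begin{lemma}\label{lem:pin}
$m=(1+o(1))\e$.
\end{lemma}

\begin{proof}
Suppose first that $m<\e$. A direct computation gives $h_p(W^*)\le h_p(1-\e)+O(\e)$. By convexity and~\eqref{eq:cheap},
\[
(\e-m)\,h_p'(1-\e)\le h_p(1-m)-h_p(1-\e)\le h_p(W)-h_p(1-\e)\le O(\e).
\]
Since $h_p'(1-\e)=\ell+O(1)$, this gives $\e-m=O(\e/\ell)$.

Suppose now that $m\ge\e$. The sum over $\Sigma$ in~\eqref{eq:constraint} is at most $\sum_{k\in\Sigma}a_k\cdot2k\e=O(\e\log\ell)$. Therefore
\begin{equation}\label{eq:smalllow}
n_j\log(Z_j/Z_j^*)\ge-O(\e\log\ell).
\end{equation}
As $Z_j\le1-m$, this implies $m\le2j\e$. Consequently $\theta(m)\le(m-\e)\log(m/\e)\le(m-\e)\log(2j)$. By~\eqref{eq:small}, \eqref{eq:smalllow} and Lemma~\ref{lem:stab},
\[
\kappa(m-\e)\le X+O(\e\log\ell)\le2(m-\e)\log(2j)+O(\e\log\ell).
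\]
Since $\kappa\sim\ell$ and $\log(2j)=O(\log\ell)$, we get $m-\e=O(\e\log\ell/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Take any sequence $\e\to0$ and any corresponding minimizers. Lemma~\ref{lem:pin} gives $\theta(m)=o(\e)$, so every term on the left in Lemma~\ref{lem:stab} is $o(\e)$. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\Big\|\frac Vm-\frac Dm\otimes\frac Dm\Big\|_1\le\sqrt{2\cK/m}\longrightarrow0 .
\end{equation}

Fix $0<s_1<s_2$. There are $\Theta(1/\e)$ integers $k$ with $k\e\in[s_1,s_2]$. All of them lie in $\Sigma$ and have $n_k=\Omega(\e^2)$, with constants depending on $s_1,s_2$. Hence for one of them $\psi(Z_k/Z_k^*)\to0$, and so $Z_k-Z_k^*\to0$.

The laws of $D/\e$ have means tending to $1$, so they are tight. Moreover $(1-D)^k-e^{-kD}\to0$ uniformly on $[0,1]$ as $k\to\infty$. It follows that any subsequential limit law has Laplace transform equal to $\int e^{-sg}$ at some $s\in[s_1,s_2]$. The interval was arbitrary, so the limit is the law of $g$.

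Thus $D/m$ converges to $g$ in law, and both have mean $1$. This implies $\inf_\sigma\|D/m-g\circ\sigma\|_1\to0$. Together with~\eqref{eq:pinsker}, it gives $\delta_1(V/m,g\otimes g)\to0$.
\end{proof}

\subsection{Many steps at every point}
\begin{proof}[Proof of Theorem~\ref{thm:every}]
We construct, by induction on $k$, a union of stars $H$ such that the degree distribution of every minimizer has at least $k$ points in its support. For $k=1$ take $H=K_2$. Given $H$, let $H_N$ consist of $N$ copies of $H$ and one star $K_{1,q}$, where $q=\lceil\sqrt N\rceil$. Suppose that for infinitely many $N$ some minimizer $W_N$ for $H_N$ has at most $k$ distinct degrees. Pass to a subsequence converging in cut distance to a graphon $W$.

We claim that $W$ is a minimizer for $H$. Since $t(H,W_N)^N\ge r^{Ne(H)+q}$, it is feasible. If $W^0$ is a minimizer for $H$ and $s>0$ is fixed, then $(1-s)W^0+s$ is feasible for $H_N$ when $N$ is large. Hence $h_p(W)\le\liminf h_p(W_N)\le\phi_H(p,r)$, as claimed.

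By~\eqref{eq:EL}, $W\le1-2\delta$ for some $\delta>0$. The degree distributions converge, because their moments are star densities. The limit has at least $k$ points in its support, so every degree of $W_N$ is close to a degree of $W$. Thus $t(K_{1,q},W_N)\le(1-\delta)^q$ for large $N$.

Set $W_N$ equal to $1$ on the rows and columns of a set of measure $1/N$, and call the result $W'$. This raises $h_p$ by $O(1/N)$. It raises $\log t(H_N,\cdot)$ by at least $q\delta-\log N$. Now pass to $(1-s)W'+sp$, where
\[
s=\frac{q\delta-\log N}{2e(H_N)}=\Theta(N^{-1/2}).
\]
This lowers $\log t(H_N,\cdot)$ by at most $2se(H_N)$, so the result is feasible. By convexity its entropy is at most $(1-s)(h_p(W_N)+O(1/N))$. As $\liminf h_p(W_N)\ge h_p(W)>0$, this is less than $h_p(W_N)$ for large $N$, a contradiction.
\end{proof}

\section{Three steps for small $p$}\label{sec:three}

Throughout this section $H$ is fixed and has a vertex of degree at least $2$. We write $v=v(H)$ and $t(U)=t(H,U)$, and let $|X|$ denote Lebesgue measure. For a $\{0,1\}$-valued graphon, two points are \emph{joined} if its value there is $1$.

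\subsection{Two deformations}
Both deformations preserve the edge density.

\begin{lemma}\label{lem:slide}
Let $U$ be $\{0,1\}$-valued. Let $X,Y$ be disjoint sets of positive measure with $U=1$ on $X\times X$ and $U=0$ on $Y\times Y$. Suppose that each other point is joined to all or none of $X$, and to all or none of $Y$. Let $U[a,b]$ be obtained by replacing $U$ on $X\times Y$, symmetrically, with the indicator of a rectangle $X'\times Y'$, where $|X'|=a$ and $|Y'|=b$. For $a,b>0$, the function $s\mapsto t(U[ae^s,be^{-s}])$ is strictly convex on its domain.
\end{lemma}

\begin{proof}
Condition on which vertices of $H$ are mapped to $X$, which to $Y$, and on the positions of the others. The only remaining requirement is that the ends of the edges between $X$ and $Y$ fall in $X'$ and $Y'$. Hence $t(U[a,b])=\sum c_{ik}a^ib^k$ with all $c_{ik}\ge0$. Mapping a vertex of degree $d\ge2$ to $Y$ and all the others to $X$ shows that $c_{d1}>0$.
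\end{proof}

For the second deformation, fix a set $Z$ and $0<\alpha<|Z|^2$, and let $s^*=\sqrt{1-\alpha/|Z|^2}$. For $0\le s\le s^*$ define $U_s$ as follows. The complement of $Z$ is joined to everything. Inside $Z$ take a set of measure $y=\sqrt{\alpha/(1-s^2)}$, and join all its pairs except those inside a subset of measure $sy$. There are no other edges. The edges inside $Z$ have measure $\alpha$ for every $s$. Both $U_0$ and $U_{s^*}$ are clique--hub graphons.

\begin{lemma}\label{lem:split}
For $0<s<s^*$ we have $t(U_s)<\max\{t(U_0),t(U_{s^*})\}$. If $Z=[0,1]$ and $t(U_{s^*})\ge t(U_0)$, then $\frac{d}{ds}t(U_s)>0$ at $s=s^*$.
\end{lemma}

\begin{proof}
For a graph $J$ let $\pi_J(s)$ be the probability that a random set, containing each vertex independently with probability $s$, is independent. Write
\[
\varphi(s)=-\log(1-s^2),\qquad \pi_J(s)=e^{-\varphi(s)\mu_J(s)}.
\]
By Lemma~\ref{lem:indep}, $\mu_J'\le0$ and $\mu_H'<0$.

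Condition on the set $S$ of vertices mapped outside $Z$, and let $J$ be $H-S$ without its isolated vertices. This writes $t(U_s)$ as a combination, with nonnegative coefficients independent of $s$, of the functions
\[
t_J(s)=y^{v(J)}\pi_J(s)=\alpha^{v(J)/2}\exp\big(\varphi(s)\,(v(J)/2-\mu_J(s))\big).
\]
The term $J=H$ has coefficient $1$. With $\vartheta=\varphi(s)/\varphi(s^*)$,
\[
t_J(s)\le t_J(0)^{1-\vartheta}t_J(s^*)^{\vartheta}\le(1-\vartheta)t_J(0)+\vartheta t_J(s^*),
\]
and the first inequality is strict for $J=H$. This proves the first claim.

If $Z=[0,1]$ then $t(U_s)=t_H(s)$. The hypothesis says that $v/2-\mu_H(s^*)\ge0$, and the second claim follows from $\mu_H'<0$.
\end{proof}

\subsection{The limit of the minimizers}
Let $\rho(\tau)=\inf\{\int U:\ t(U)\ge\tau\}$, the infimum being over all graphons. Expanding the product over the edges gives
\[
t\big((1-\gamma)U+\gamma\big)\ge t(U)+\gamma^{e(H)}(1-t(U)).
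\]
Hence $\rho$ is H\"older continuous on compact subsets of $[0,1)$. Since $h_p(p+(1-p)u)\le u\log(1/p)$, we also have
\begin{equation}\label{eq:upper}
\phi_H(p,r)\le\rho(r^{e(H)})\log(1/p).
\end{equation}

Fix sequences $p_n\to0$ and $r_n\to r\in(0,1)$. Let $W_n$ be nonincreasing minimizers, with multipliers $\lambda_n$, and let $L_n$ be the corresponding value of $L$. By monotonicity we may pass to a subsequence along which $W_n$ converges in $L^1$ to a nonincreasing graphon $U$. We may also assume that almost every row converges in $L^1$.

We have $t(U)=r^{e(H)}$, and $h_p(w)=wL+O(1)$ uniformly in $w$. So~\eqref{eq:upper} shows that $\int U=\rho(r^{e(H)})$. Call this number $\rho$; then $0<\rho\le r<1$. Moreover
\begin{equation}\label{eq:max}
U\text{ maximizes $t$ among graphons of edge density }\rho,
\end{equation}
since a graphon with larger $t$ could be scaled down.

\begin{lemma}\label{lem:beta}
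Along a subsequence, $\lambda_n/L_n\to\beta\in(0,\infty)$. The functionals $\Psi_{W_n}/L_n$ converge uniformly to
\[
\Psi(f)=\beta P_U(f)-2\int f ,
\]
and almost every row of $U$ maximizes $\Psi$.
\end{lemma}

\begin{proof}
Compare each row of $W_n$ with the constant function $1$, and integrate over the rows. This gives
\[
\lambda_n\sum_{u\in V(H)}\big(t(H-u,W_n)-t(H,W_n)\big)\le2\log(1/p_n).
\]
The sum has a positive limit. Otherwise $\prod_{ij\in E(H)}U(x_i,x_j)$ would agree a.e., for every $u$, with the product over $E(H-u)$, which does not involve $x_u$. It would then be a positive constant, and this forces $U\equiv1$. So $\lambda_n/L_n$ is bounded. It is bounded away from $0$ by~\eqref{eq:EL}, since $U\not\equiv0$. The other claims follow from the Lipschitz property of $P$.
\end{proof}

Write $z(f,g)=\beta\,\partial_U(f,g)-1$. The derivative of $\Psi$ at $f$ in a direction $\xi$ is $2\int z(f,U_y)\xi(y)\,dy$.

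\begin{proposition}\label{prop:limit}
$U$ is a clique--hub graphon. In particular $\rho(r^{e(H)})=\rho_H(r)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $U$ is $\{0,1\}$-valued.}
If not, there are a maximizing row $U_x$, a number $\gamma>0$ and a set $S\subseteq[0,x]$ of positive measure with $\gamma\le U_x\le1-\gamma$ on $S$. By monotonicity, $U\ge\gamma$ on $S\times S$. Every term in the second derivative of $s\mapsto P_U(U_x+s\one_S)$ at $0$ is nonnegative. The term in which $u$ has degree at least $2$ and all other vertices are mapped to $S$ is positive. This contradicts maximality.

Thus $U_x=\one_{[0,d(x)]}$, where the degree function $d$ is nonincreasing and nonconstant. Let $\cD$ be the support of the law of $d$. Let $x_*=\sup\{x:d(x)\ge x\}$, so that $U=1$ on $[0,x_*]^2$ and $U=0$ on $(x_*,1]^2$. Abbreviate $z(s,s')=z(\one_{[0,s]},\one_{[0,s']})$. For each $s\in\cD$ the function $\one_{[0,s]}$ maximizes $\Psi$. Hence, for almost every $y$,
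\begin{equation}\label{eq:sign}
z(s,d(y))\ge0\ \text{ if }y<s,\qquad z(s,d(y))\le0\ \text{ if }y>s .
\end{equation}

\emph{Step 2: a second order condition.}
For bounded $\xi$ with $\int\xi=0$, consider $U$ on the probability space $([0,1],(1+\e\xi)\,dx)$. Expand $\beta t-(\text{edge density})$ in powers of $\e$. The linear term is $\int\Psi(U_x)\xi(x)\,dx=0$. By~\eqref{eq:sign}, the coefficient of $\e^2$ is
\[
Q(\xi)=\iint\Gamma(d(x),d(y))\,\xi(x)\xi(y)\,dx\,dy,\qquad\Gamma=\max(z,0)+\beta M.
\]
Here $M(s,s')$ is the symmetrized sum, over nonadjacent pairs of vertices of $H$, of the $H$-density with these two vertices given the rows $\one_{[0,s]}$ and $\one_{[0,s']}$.

Both $z+1$ and $M$ are mixtures of products of a nondecreasing function of $s$ and a nondecreasing function of $s'$. So they are nondecreasing and have nonnegative mixed second differences. The same then holds for $\max(z,0)$. All these functions are Lipschitz.

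Let $\xi_0=d-\rho$, so that $\int\xi_0d>0$. If $\int\xi d=0$, we can keep the edge density equal to $\rho$ by adding $O(\e^2)\xi_0$ to $\e\xi$. Then~\eqref{eq:max} gives $Q(\xi)\le0$. For general $\xi$, apply this to $\xi-c\xi_0$ with $c=\int\xi d\big/\int\xi_0d$. In terms of the associated bilinear form,
\[
Q(\xi)\le2c\,Q(\xi,\xi_0)-c^2Q(\xi_0).
\]

Let $s>s'$ and $u>u'$ be points of $\cD$. Choose $\xi$ so that the image of $\xi\,dx$ under $d$ approaches
\[
\frac{\delta_s-\delta_{s'}}{s-s'}+\frac{\delta_u-\delta_{u'}}{u-u'}.
\]
In the limit $\int\xi d=2$, and $Q(\xi,\xi_0)$ is bounded because $\Gamma$ is Lipschitz. The limit of $Q(\xi)$ is a sum of nonnegative mixed difference quotients. Writing $z_+=\max(z,0)$, we conclude that
\begin{equation}\label{eq:second}
z_+(s,u)-z_+(s,u')-z_+(s',u)+z_+(s',u')\le C(s-s')(u-u'),
\end{equation}
where $C$ depends only on $H$, $U$ and $\beta$.

\emph{Step 3: $d$ takes finitely many values on $(x_0,x_*)$, for each $x_0>0$.}
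Let $s_1>s_2>s_3$ lie in the support of the law of $d$ on that interval; note that $s_3\ge x_*$. Choose typical points $y\in(s_3,s_2)$ and $y'\in(s_2,s_1)$, and set $u=d(y)$ and $u'=d(y')$. Points of degree close to $s_2$ are joined to $y$ and not to $y'$, so $u>u'$. Also $x_0\le u\le x_*$.

By~\eqref{eq:sign}, the left side of~\eqref{eq:second} with $(s,s')=(s_1,s_3)$ equals $z(s_1,u)-z(s_1,u')$. To bound it from below, take a vertex of $H$ of degree at least $2$ and give it the row $\one_{[0,u]}$. Give one neighbor the row $\one_{[0,s_1]}$, map a second neighbor into $(u',u)$, and map all remaining vertices into $(0,x_0)$. These configurations count towards $z(s_1,u)$ and not towards $z(s_1,u')$. Therefore
\[
z(s_1,u)-z(s_1,u')\ge\tfrac12\beta x_0^{v-3}(u-u').
\]
Now~\eqref{eq:second} gives $s_1-s_3\ge\beta x_0^{v-3}/(2C)$, which proves the claim.

\emph{Step 4: conclusion.}
List the values of $d$ on $(0,x_*)$ as $y_1<y_2<\cdots$, and let $A_i\subseteq(0,x_*)$ be the interval where $d=y_i$. Put $B_0=(x_*,y_1)$ and $B_i=(y_i,y_{i+1})$. If the list ends at $y_k$, set $y_{k+1}=1$. The set $A_i$ is joined to $[0,x_*]$ and to $B_0,\dots,B_{i-1}$, and to nothing else.

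Suppose that $A_2$ exists and $|B_2|>0$. Apply Lemma~\ref{lem:slide} with $X=A_1\cup A_2$, $Y=B_1\cup B_2$ and the rectangle $A_2\times B_1$. Both signs of $s$ are available, so strict convexity contradicts~\eqref{eq:max}.

Hence either the list has one term, or it has two terms and $y_2=1$. In both cases $U$ has the form $U_s$ of Lemma~\ref{lem:split}, with $Z=A_1\cup B_0\cup B_1$. That lemma and~\eqref{eq:max} give $s\in\{0,s^*\}$.
\end{proof}

\subsection{The maximizing rows}
The convergence $W_n\to U$ does not exclude further blocks of small measure. To control them we determine which rows can occur. Let $A,K,I$ be the parts of $U$. We have $|I|>0$, while one of $A$ and $K$ may be empty. Put
\[
f_0=0,\qquad f_1=\one_A,\qquad f_2=\one_{A\cup K},\qquad f_3=1 .
\]
The rows of $I$, $K$ and $A$ are $f_1$, $f_2$ and $f_3$, respectively. Let $\cF$ be the set of maximizers of $\Psi$ that are comparable with every row of $U$.

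\begin{lemma}\label{lem:rows}
We have $\cF\subseteq\{f_1,f_2,f_3\}$. For $f,g\in\cF$, the value $z(f,g)$ is positive if $f_3\in\{f,g\}$, or if $f=g=f_2$ and $|K|>0$. It is negative in all other cases.
\end{lemma}

\begin{proof}
Every $f\in\cF$ lies in one of the order intervals $[f_0,f_1]$, $[f_1,f_2]$, $[f_2,f_3]$. On these intervals $\Psi$ depends only on the average $s$ of $f$ over $A$, $K$, $I$, respectively, and it is a convex polynomial in $s$. At an endpoint $f_i$, its derivative is a positive multiple of $z(f_i,f_3)$, $z(f_i,f_2)$, $z(f_i,f_1)$, respectively. On the first two intervals, when they are nontrivial, the convexity is strict, since $H$ can be mapped entirely into $A$ or into $K$. We also use that $z$ is symmetric and nondecreasing.

\emph{Case $|A|=0$.}
Here $f_1=0$ and $f_2$ are maximizers. Strict convexity between them gives $z(f_1,f_2)<0<z(f_2,f_2)$, and hence $z(f_1,f_1)<0$. On $[f_2,f_3]$ the derivative at $f_2$ is negative, so there is no interior maximizer. If $f_3$ is a maximizer, the derivative there is positive, that is, $z(f_3,f_1)>0$. The remaining signs follow by monotonicity.

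\emph{Case $|A|>0$.}
Here $f_1,f_2,f_3$ are maximizers. Strict convexity on $[f_0,f_1]$ gives $z(f_1,f_3)>0$. So $\Psi$ is not constant on $[f_2,f_3]$, although it is maximal at both ends. Hence there is no interior maximizer, and $z(f_2,f_1)<0$. If $|K|>0$, strict convexity on $[f_1,f_2]$ gives $z(f_2,f_2)>0$. The remaining signs follow by monotonicity. It remains to show that $f_0\notin\cF$, that is, $\max\Psi>0$.

Change the sizes of $I,K,A$ to $\nu_1,\nu_2,\nu_3$, and add a set of isolated points of measure $\nu_0$. At $U$, the partial derivative of $\beta t-(\text{edge density})$ in $\nu_i$ is $\Psi(f_i)$. Along a curve starting at $U$, with total measure $1$ and constant edge density, we therefore have
\[
\beta\,t'=-\nu_0'\max\Psi .
\]
It suffices to find such a curve with $\nu_0'>0$ and $t'<0$.

If $|K|>0$, use Lemma~\ref{lem:slide} with $X=A\cup K$ and $Y=I$, taking $\nu_3=|A|e^s$ and $\nu_1=|I|e^{-s}$ for $s\ge0$. Then $t$ is strictly convex in $s$, and maximal at $s=0$ by~\eqref{eq:max}. So $t'(0)<0$. If $|K|=0$, then $U=U_{s^*}$ in Lemma~\ref{lem:split} with $Z=[0,1]$. Decreasing $s$ gives the required curve.
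\end{proof}

\subsection{Exact structure at positive $p$}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
To obtain $p_0$ and $c$ in (i), it suffices to show that every sequence $p_n\to0$, $r_n\in\Lambda$, $W_n$ has a subsequence along which (i) holds for some $c>0$. We use the subsequence and the limit $U$ constructed above.

Discard for each $n$ a null set of rows, so that the remaining rows of $W_n$ are nonincreasing maximizers of $\Psi_{W_n}$. Choose one such row for each $n$. Any subsequence of these rows has a limit point in $L^1$. By Lemma~\ref{lem:beta} the limit maximizes $\Psi$, and by Lemma~\ref{lem:first} it is comparable with the rows of $U$. So it lies in $\cF$. Hence all rows of $W_n$ are within $o(1)$ of $\cF$ in $L^1$, uniformly.

Assign each point to the element of $\cF$ nearest to its row. This gives at most three classes. If $x$ and $y$ are in the classes of $f$ and $g$, then uniformly
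\[
\lambda_n\partial_{W_n}\big((W_n)_x,(W_n)_y\big)-L_n=\big(z(f,g)+o(1)\big)L_n .
\]
By Lemma~\ref{lem:rows} there is $c'>0$ such that, for large $n$, this has the sign of $z(f,g)$ and absolute value at least $c'L_n$. The signs are those of a clique--hub graphon. So by~\eqref{eq:EL}, $W_n$ is within $e^{-c'L_n}$ of such a graphon, which converges to $U$.

Now let $x,x'$ be in the same class. For almost every $y$, the arguments of $\varsigma$ in~\eqref{eq:EL} for $(x,y)$ and $(x',y)$ lie in a common half-line on which $\varsigma'\le e^{-c'L_n}$. Therefore
\[
\|(W_n)_x-(W_n)_{x'}\|_1\le O\big(L_ne^{-c'L_n}\big)\,\|(W_n)_x-(W_n)_{x'}\|_1 .
\]
For large $n$ the two rows are equal, so $W_n$ is $3$-step. This proves (i). The last assertion of the theorem follows because $U$ is optimal in~\eqref{eq:rhoH}.

The upper bound in (ii) is~\eqref{eq:upper} together with Proposition~\ref{prop:limit}. For the lower bound, let $U'$ be the clique--hub graphon in (i). Then $t(U')\ge r^{e(H)}-e(H)p^c$, and
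\[
h_p(W)\ge\Big(\int U'-O(p^c)\Big)\log(1/p).
\]
The H\"older continuity of $\rho$ gives (ii), after decreasing $c$ and $p_0$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsubsection*{Regular graphs}
Our examples use degrees of very different orders. It remains open whether minimizers for regular $H$ are $2$-step at every $(p,r)$, already for the triangle.

\subsubsection*{Uniformity in $r$}
Can $p_0$ in Theorem~\ref{thm:three}(i) be chosen to depend on $H$ alone? By Theorem~\ref{thm:every} it cannot be independent of $H$.

\subsubsection*{Bounded degrees}
Is the number of steps bounded in terms of the maximum degree of $H$, uniformly in $p$ and $r$? If so, at what rate does the bound grow?

\appendix

\section{An inequality for independent sets}

Recall that $\pi_J(s)$ is the probability that an $s$-random set of vertices is independent in $J$, and that $\varphi=-\log(1-s^2)$. The following lemma is an analogue of the classical monotonicity of $\log\mathbb P_s(A)/\log s$ for increasing events $A$ (see~\cite{Gri}). Its extremal cases are matchings.

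\begin{lemma}\label{lem:indep}
For every graph $J$, the function $\mu_J=-(\log\pi_J)/\varphi$ satisfies $\mu_J'\le0$ on $(0,1)$. The inequality is strict if $J$ has a vertex of degree at least $2$.
\end{lemma}

\begin{proof}
Fix $s$ and put
\[
\omega(x)=-x\log x,\qquad l=-\log(1-s),\qquad k=\frac{\varphi'}{\varphi}=\frac{2s}{(1-s^2)\varphi},\qquad\gamma=kl-\frac1{1-s}.
\]
We must show that $k\omega(\pi_J)+\pi_J'\ge0$. We first check that
\begin{equation}\label{eq:gamma}
\frac{\gamma s}{l}>\frac1{1+s}.
\end{equation}
After multiplication by $1-s^2$, this reads $2s^2/\varphi>(1+s)s/l+1-s$. We have $s^2/\varphi=\int_0^1(1-s^2)^\tau d\tau$ and $s/l=\int_0^1(1-s)^\tau d\tau$. By concavity, $2\ge(1+s)^{1-\tau}+(1-s)^{1-\tau}$. Hence
\[
2(1-s^2)^\tau\ge(1+s)(1-s)^\tau+(1-s)(1+s)^\tau ,
\]
and integrating over $\tau$ gives~\eqref{eq:gamma}. In particular $\gamma>0$.

We use induction on $v(J)$; the claim is trivial if $J$ has no edges. Let $u$ have maximum degree $d\ge1$. Let $\pi_1$ and $\pi_2$ be the probabilities for $J-u$ and for $J-u-N(u)$. Then
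\[
\pi_J=(1-s)\pi_1+s(1-s)^d\pi_2=(1-s+sb)\pi_1,\qquad b=\frac{(1-s)^d\pi_2}{\pi_1}.
\]
Since $(1-s)^d\pi_2\le\pi_1\le\pi_2$, we have $(1-s)^d\le b\le1$. Differentiate the first expression for $\pi_J$ and use $\pi_i'\ge-k\omega(\pi_i)$. The identities
\[
\omega(\pi_J)=(1-s+sb)\,\omega(\pi_1)+\pi_1\,\omega(1-s+sb),\qquad
(1-s)^d\omega(\pi_2)=b\,\omega(\pi_1)+\pi_1\big(\omega(b)-dlb\big)
\]
then give $k\omega(\pi_J)+\pi_J'\ge\pi_1G_d(b)$, where
\[
G_d(b)=k\big(\omega(1-s+sb)-s\,\omega(b)\big)-(1-b)+\gamma sdb .
\]
It remains to show that $G_d\ge0$ on $[(1-s)^d,1]$, strictly when $d\ge2$.

The function $G_1$ is convex, because $G_1''=ks\big(\frac1b-\frac{s}{1-s+sb}\big)>0$. Direct computation gives $G_1(1-s)=0$ and $G_1'(1-s)=1/(1+s)$. So for $b\ge1-s$ we have $G_d(b)\ge\gamma s(d-1)b$, as required.

Suppose that $(1-s)^d\le b<1-s$. Then $db\ge\omega(b)/l$, so $G_d(b)\ge G(b)$, where
\[
G(b)=k\,\omega(1-s+sb)-(1-b)-\frac{s}{(1-s)l}\,\omega(b).
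\]
We have $G(0)=(1-s)\gamma>0$ and $G(1-s)=G(1)=0$. By~\eqref{eq:gamma},
\[
G'(1-s)=\frac1{1+s}-\frac{\gamma s}{l}<0 .
\]
If $G$ vanished in $(0,1-s)$, it would have at least four zeros in $(0,1]$, counted with multiplicity. Then $G''$ would have at least two. But $b(1-s+sb)G''(b)$ is a nonzero affine function of $b$. Hence $G>0$ on $(0,1-s)$, which completes the proof.
\end{proof}

\end{document}
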